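# The van Dongen–Ernst tail law for Smoluchowski's coagulation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Dongen and Ernst predicted that finite-mass self-similar profiles of the coagulation equation, for kernels of degree $\lambda<1$, behave like $Ax^{-\lambda}e^{-\delta x}$ at infinity. We prove this, with the predicted constant, for a class that contains the Brownian and free-molecular kernels and the sum and product kernels of degree in $[0,1)$. For general positive kernels we prove that the predicted order is correct on average. We also show that the prediction is false in general: it fails for $K=(yz)^{-n}$ when $n$ is large.

## 1. Introduction

Throughout, the kernel satisfies:

**(H)** $K$ is continuous, positive and symmetric on $(0,\infty)^2$, and homogeneous of degree $\lambda<1$. For some $\beta\in(0,1)$, $K(y,z)\le Cy^{\lambda-\beta}z^\beta$ when $y\le z$.

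A *profile* is a function $f\ge0$ with $0<\int_0^\infty xf<\infty$ and
$$x^2f(x)=\iint_{y<x<y+z}yK(y,z)f(y)f(z)\,dy\,dz.\tag{1}$$
This is the standard equation for mass-conserving self-similar solutions; for existence see [3, 4]. We modify $f$ on a null set so that (1) holds everywhere. Put
$$I=\int_0^1\frac{K(s,1-s)}{(s(1-s))^{\lambda}}\,ds,\qquad m(s)=\frac{K(s,1-s)}{I\,(s(1-s))^{\lambda}}.$$
Then $m$ is an *admissible density*: a continuous positive probability density on $(0,1)$, symmetric about $1/2$, with $\|m\|_\beta:=\sup (s(1-s))^\beta|m(s)|<\infty$.

The formal analysis of van Dongen and Ernst [11] predicts that, for some $\delta>0$,
$$f(x)\sim \frac{2\delta}{I}\,x^{-\lambda}e^{-\delta x}\qquad(x\to\infty).\tag{2}$$
For product kernels, see also the matched asymptotics in [1].

### Previous results

The constant kernel is explicitly solvable. Exponential bounds for particular families were proved by Escobedo and Mischler [2] and by Fournier and Laurençot [5]. The strongest results I know are those of Niethammer and Velázquez [9], which concern $\lambda=0$.

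- They prove exponential upper and lower bounds, with different rates.
- Under a derivative bound on $K$, they prove that $\delta=-\lim x^{-1}\log f(x)$ exists. (These first two results allow $K$ to vanish far from the diagonal.)
- If $K$ is also bounded below, rescalings of $e^{\delta x}f$ converge weakly along a sequence to a nonzero solution of a limit equation.
- They identify this limit only when $K$ is sufficiently close to a constant, and leave the general case open.

In particular, (2) was open for Smoluchowski's original kernel.

### New results

**Theorem 1.** Assume (H). For every profile there is $\delta\in(0,\infty)$ such that
$$u(x):=\frac{I}{2\delta}\,x^\lambda e^{\delta x}f(x)$$
satisfies, for all large $x$,
$$cx\le\int_1^xu\le Cx,\qquad x^{-C}\le u(x)\le Cx .$$

Thus (2) says that $u\to1$. A Bernstein function is a nonnegative function on $(0,\infty)$ with completely monotone derivative. Call an admissible density $m$ *of Bernstein type* if
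$$B(r):=s\,m(s),\qquad s=\frac r{1+r},$$
is a Bernstein function. In terms of the kernel, $B(r)=I^{-1}K(r,1)\,(r/(1+r))^{1-\lambda}$.

**Theorem 2.** Let $m_0$ be of Bernstein type, with $\|m_0\|_\beta<\infty$. There is $\varepsilon_0>0$ such that (2) holds for every profile of every kernel satisfying (H) and $\|m-m_0\|_\beta\le\varepsilon_0$.

The case $m_0=1$ covers the near-constant kernels of [9] and gives pointwise convergence for them. The case $m=m_0$ gives the following.

**Corollary.** The law (2) holds for every profile of
$$K=(y^\gamma+z^\gamma)^\kappa(yz)^\sigma(1/y+1/z)^\theta$$
whenever $0<\gamma\le1$, $\kappa\ge0$, $\gamma\kappa+2\sigma\ge0$, $\gamma\kappa+\sigma<1$ and $\lambda<1$. This includes:

- the Brownian kernel $(y^{1/3}+z^{1/3})(y^{-1/3}+z^{-1/3})$, for which $f(x)\sim\delta e^{-\delta x}/(1+2\pi/\sqrt{27})$;
- the free-molecular kernel $(y^{1/3}+z^{1/3})^2(1/y+1/z)^{1/2}$;
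- $y^az^b+y^bz^a$ with $0\le a+b<1$ and $|a-b|\le1$;
- $(y+z)^\lambda$ with $0\le\lambda<1$.

**Theorem 3.** Let $K=(yz)^{-n}$, with $n$ a sufficiently large real number. Every profile satisfies
$$\liminf_{x\to\infty}u\le 1/n,\qquad\limsup_{x\to\infty}u\ge1 .$$

By Theorem 1, such a profile is not asymptotic to any function $Ax^ae^{-bx}$. The statement is not vacuous. For every $n>0$, this kernel has a unique $C^1$ profile of given mass with all moments finite [6, Theorem 1 and Proposition 3]. We do not characterize all kernels for which (2) holds.

### Method

The large-size limit of (1) is
$$u(x)=\int_0^1m(s)\,u(sx)\,u((1-s)x)\,ds .$$
This is a continuous version of the recurrence studied by Li [7]. The obstacle in both problems is the symmetry $u\mapsto e^{cx}u$. Li removes it by forming a running estimate of the exponential rate. He then studies the increments $\xi$ of that estimate, which satisfy an approximately linear Volterra equation.

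We apply this idea to the Laplace transform, where the Volterra equation for $\xi$ becomes exact. For densities of Bernstein type it has a maximum principle, so no smallness assumption or numerical starting step is needed. The passage from $m_0$ to nearby $m$ also follows Li's scheme: invert the linear part and absorb the quadratic part.

We always write $w=y+z$ and $v=\min(y,z)$, and set
$$k(y,z)=\frac{m(y/w)}{w}\le2\|m\|_\beta\,v^{-\beta}w^{\beta-1}.$$
The moments $M_a$ of a positive measure are log-convex in $a$, so
$$M_{a+1}/M_a\le(M_b/M_{b-1+\beta})^{1/(1-\beta)}\qquad\text{if }a+1\le b.\tag{3}$$

## 2. Proof of Theorem 1

By (1) and Fatou's lemma, $f$ is lower semicontinuous. If $a>0$ lies in the support of $f\,dx$, then (1) gives $f>0$ on $(a,2a)$, and by iteration on $(a,\infty)$. So $f$ has a positive lower bound on each compact subset of $(a,\infty)$.

In Steps 2–5 only, we enlarge $\beta$ so that $\alpha:=\lambda-\beta<0$. This preserves (H).

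**Step 1: small sizes** (cf. [8, Lemma 2.1]). Let $N(R)=R^\lambda\int_R^{2R}f$. Integrate (1) over $(R,4R)$ and keep only $y,z\in(R,2R)$. This gives
$$N(R)^2\le C(N(R)+N(2R)),$$
so $N(R)\le\max(2C,N(2R))$. Finite mass bounds $N$ on $[1,\infty)$, hence $N$ is bounded on $(0,\infty)$. In particular $\int x^af<\infty$ for $\lambda<a\le1$.

**Step 2: moments.** For $a>1$, multiply (1) by $x^{a-2}$ and use $\int_y^wx^{a-2}dx\le C_azw^{a-2}$. We obtain
$$\int x^af\le C_a\int x^{1+\alpha}f\ \int x^{a-1+\beta}f .$$
By induction, all moments of order greater than $\lambda$ are finite.

**Step 3: the upper bound on average.** Define
$$\delta=\sup\Big\{q\ge0:\int_1^\infty e^{qx}f<\infty\Big\}.$$
Take a finite $p\in(0,\delta]$ and $R\ge2$. Put
$$J_j=[2^j(R-1)+1,\,2^{j+1}R],\qquad N_j=(2^jR)^{-1}\int_{J_j}x^\lambda e^{px}f .$$
If $y,z\in J_j$, then $y/z\in[1/4,4]$ and $(w-1,w)\subset J_{j+1}\cap(y,w)$. Thus (1) gives $N_{j+1}\ge c_pN_j^2$, where $c_p=c(1-e^{-p})/p$ and $c$ depends only on $K$.

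If $c_pN_0>1$, then $N_j$ grows exponentially in $2^j$, which contradicts $p\le\delta$. Hence $N_0\le1/c_p$. For fixed large $R$, $N_0$ grows exponentially in $p$, so $\delta<\infty$.

**Step 4: $\delta>0$.** Let $e_j$ be the Taylor polynomial of degree $j$ of the exponential, and let $M_a(q)=\int x^ae_j(qx)f$. Multiply (1) by $e_j(qx)$ and use $\int_y^we_j(qx)dx\le ze_j(qy)e_j(qz)$. This gives $M_2\le CM_{1+\alpha}M_{1+\beta}$. By (3),
$$M_{1+\alpha}'\le M_{2+\alpha}\le CM_{1+\alpha}^{1+1/(1-\beta)} .$$
So $M_{1+\alpha}^{-1/(1-\beta)}$ is Lipschitz on $[0,\infty)$, uniformly in $j$.

Let $j\to\infty$, and from now on write $M_a(q)=\int x^ae^{qx}f$. The limiting Lipschitz function is positive at $0$ and vanishes for $q>\delta$. Hence $\delta>0$, and $M_{1+\alpha}(q)\to\infty$ as $q\uparrow\delta$.

Now $u$ is defined. Step 1 and Step 3 with $p=\delta$ give, for all $R>0$ and any $\beta\in(0,1)$,
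$$\int_R^{2R}u\le C\max(1,R),\qquad\int_0^Rx^{-\beta}\min(x,1)\,u\,dx\le C(1+R^{1-\beta}).\tag{4}$$

**Step 5: the lower bound on average.** Put
$$\tilde M_a(q)=\int\min(x,1)^{1+\alpha}\max(x,1)^ae^{qx}f .$$
For $q\in[\delta/2,\delta)$ we have $\int_y^we^{qx}dx\le C\min(z,1)e^{qw}$. So (1) gives
$$\tilde M_2\le CM_2\le C(\tilde M_{1+\alpha}\tilde M_\beta+\tilde M_{1+\beta}\tilde M_\alpha)\le C\tilde M_{1+\beta}\tilde M_\alpha,$$
where the last step uses log-convexity. By (3),
$$\tilde M_\alpha'\le\tilde M_{1+\alpha}\le C\tilde M_\alpha^{1+1/(1-\beta)}.$$
Since $\tilde M_{1+\alpha}=M_{1+\alpha}$ blows up at $\delta$, so does $\tilde M_\alpha$. Integrating the differential inequality from $\delta-t$ to $\delta$ yields
$$\int_1^\infty x^{-\beta}e^{-tx}u\,dx\ge ct^{\beta-1}\qquad\text{for small }t.$$
By (4), the regions where $tx$ is very small or very large contribute at most half of this bound. Hence there is $D>1$ with
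$$\int_{R/D}^Ru\ge cR\qquad\text{for all large }R.\tag{5}$$

**Step 6: pointwise bounds.** In terms of $u$, equation (1) reads
$$u(x)=\iint_{y<x<w}\frac{2y}w\,k(y,z)\Big(\frac wx\Big)^{2-\lambda}\delta e^{-\delta(w-x)}u(y)u(z)\,dy\,dz.\tag{6}$$
By (4), for $R\ge2$,
$$\iint_{z\ge1,\ R\le w\le2R}\frac yw\,k\,u(y)u(z)\le CR.$$
Summing over $R=2^jx$ shows that the part of (6) with $z\ge1$ is $O(x)$. It also shows that the part with $w>x+\sqrt x$ is $o(1)$. Estimating the part with $z<1$ by (4), we get
$$u(x)\le Cx+C\int_{x-1}^x(x-y)^{-\beta}u(y)\,dy\qquad(x\ge2).$$
As in [9], iterate this $j\ge1/(1-\beta)$ times. The kernel becomes bounded, so $u(x)\le Cx+C\int_{x-j}^xu\le Cx$ for large $x$.

Finally, restrict (6) to $w<x+1$ and $y/w\in[1/(2D),1/2]$. By (5), for large $x$,
$$u(x)\ge c\,\inf\{u(z):x/2\le z\le(1-1/(4D))x\}.$$
Iterating $O(\log x)$ times gives $u(x)\ge x^{-C}$. ∎

## 3. The limit equation

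Let $\mathcal S(m)$ be the set of measures $\mu$ on $(0,\infty)$ such that $\mu((0,r])/r$ is bounded above and below by positive constants and
$$\int\psi\,d\mu=\iint\psi(w)\,k(y,z)\,\mu(dy)\mu(dz)\qquad\text{for all Borel }\psi\ge0.\tag{7}$$
This set is invariant under the scalings $\mu\mapsto R^{-1}\mu(R\,\cdot)$.

By (4), the measures $u(Rx)dx$, $R\ge1$, are vaguely precompact on $(0,\infty)$. Let $\Omega$ be their set of limit points as $R\to\infty$. The next lemma extends [9, Theorem 1.3].

**Lemma 4.** $\Omega\subset\mathcal S(m)$.

*Proof.* The bounds follow from (4) and (5). For $\psi\in C_c(0,\infty)$, equation (6) gives
$$\int\psi(x)u(Rx)\,dx=\iint\frac{2y}wk\,\Psi_R\,u(Ry)u(Rz)\,dy\,dz,$$
$$\Psi_R=\int_y^w\psi(x)(w/x)^{2-\lambda}R\delta e^{-R\delta(w-x)}dx .$$
We have $\Psi_R\to\psi(w)$ locally uniformly. Also $\Psi_R=0$ for small $w$, and $|\Psi_R|\le C\min(1,Rz)e^{-w}$ for large $R$.

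By (4), the region $v<\epsilon$ contributes $O(R^{\beta-1}+\epsilon^{1-\beta})$, and large $w$ contributes uniformly little. Pass to the limit and symmetrize in $y,z$. ∎

**Lemma 5.** Every $\mu\in\mathcal S(m)$ satisfies $r/C_0\le\mu((0,r])\le C_0r$. Here $C_0$ depends only on $\beta$ and on upper bounds for $\|m\|_\beta$ and $1/\min_{[1/3,2/3]}m$.

Consequently, if $m_j,m$ are admissible, $\|m_j-m\|_\beta\to0$ and $\mu_j\in\mathcal S(m_j)$, then a subsequence converges vaguely to an element of $\mathcal S(m)$. The Laplace transforms and their derivatives converge along it.

*Proof.* Let $N(r)=\mu([r,2r])/r$. Equation (7) gives $N(2r)\ge cN(r)^2$ with $c=\frac18\min_{[1/3,2/3]}m$. Since $N$ is bounded, $N\le1/c$. This gives the upper bound.

Let $M_a(t)=\int x^ae^{-tx}d\mu$. Taking $\psi=xe^{-tx}$ gives $M_1\le CM_{-\beta}M_\beta$. By (3), $-M_{-\beta}'\le CM_{-\beta}^{1+1/(1-\beta)}$. Since $M_{-\beta}(0+)=\infty$, we get $M_{-\beta}(t)\ge ct^{\beta-1}$. The lower bound follows as in Step 5.

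For $\psi\in C_c$, the region $v<\epsilon$ contributes $O(\epsilon^{1-\beta})$ to (7), uniformly in $j$. So (7) passes to the limit. The uniform upper bound gives convergence of the transforms. ∎

## 4. A Liouville theorem

**Proposition 6.** If $m$ is of Bernstein type, then $\mathcal S(m)$ consists of Lebesgue measure alone.

*Proof.* We have $B(0+)=0$, and $B(r)=O(r^\beta)$ at infinity. The Lévy–Khintchine representation [10, Theorem 3.2] therefore has no constant or linear term:
$$B(r)=\int(1-e^{-r\ell})\,\nu(d\ell)=r\int_0^\infty e^{-r\ell}N(\ell)\,d\ell,\qquad N(\ell)=\nu((\ell,\infty)).$$
The function $N$ is nonincreasing, positive near $0$, and tends to $0$ at infinity. Also $N(\ell)\le CB(1/\ell)\le C(1+\ell^{-\beta})$. Since $k(y,z)=B(y/z)/y$,
$$k(y,z)=\int_0^\infty e^{-\ell y}N(\ell z)\,d\ell.\tag{8}$$

Fix $\mu\in\mathcal S(m)$. Let $U(t)=\int e^{-tx}d\mu$ and $H=-U'$. By Lemma 5, $U\asymp t^{-1}$, $H\asymp t^{-2}$ and $U''=O(t^{-3})$, uniformly in $\mu$.

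Let $\mathbb E_t$ denote expectation under $e^{-tz}\mu(dz)/U(t)$, and put $p(t,\ell)=2\,\mathbb E_tN(\ell z)>0$. Then $p$ is nonincreasing in $\ell$, and
$$\partial_tp(t,\ell)=-2\operatorname{Cov}_t(z,N(\ell z))>0.\tag{9}$$
The inequality is strict because $\mu$ charges every neighbourhood of $0$ and of $\infty$.

*An exact Volterra equation.* We claim that
$$\int_0^\infty p(t,\ell)U(t+\ell)\,d\ell=2,\qquad \int_0^\infty p(t,\ell)H(t+\ell)\,d\ell=\frac{H(t)}{U(t)},\qquad\int_0^\infty p(t,\ell)\,\ell H(t+\ell)\,d\ell=1.\tag{10}$$
The first two identities follow from (8) and (7), with $\psi=e^{-tx}$ and $\psi=xe^{-tx}$. By (8), the third integral multiplied by $U(t)$ equals
$$-2\iint y\,\partial_yk\;e^{-tw}d\mu\,d\mu=-\iint(y\partial_yk+z\partial_zk)\,e^{-tw}d\mu\,d\mu .$$
Since $k$ is homogeneous of degree $-1$, this is $\iint ke^{-tw}d\mu\,d\mu=U(t)$.

Define
$$a(t)=t-\frac{U(t)}{H(t)},\qquad\xi=-a'=\frac{UU''}{H^2}-2 .$$
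Here $a(t)$ is the pole of the function $c/(\,\cdot-a)$ that is tangent to $U$ at $t$. It plays the role of Li's running estimate. The function $\xi$ is bounded and continuous. By (10),
$$\int_0^\infty p(t,\ell)H(t+\ell)\,[a(t+\ell)-a(t)]\,d\ell=0 .$$
Fubini's theorem turns this into
$$\int_t^\infty Q(t,s)\,\xi(s)\,ds=0,\qquad Q(t,s):=\int_s^\infty p(t,r-t)H(r)\,dr.\tag{11}$$
Moreover $0<Q(t,s)\le H(t)/U(t)$ and $\int_t^\infty Q(t,s)\,ds=1$, again by (10).

*The maximum principle.* This step is a nonautonomous relative of the Eneström–Kakeya argument. Let $\Xi$ be the supremum of $\xi(t)$ over all $t>0$ and all $\mu\in\mathcal S(m)$. Rescaling $\mu$ only rescales the argument of $\xi$. By Lemma 5, the supremum is therefore attained by some $\mu$ at $t=1$.

For this $\mu$, put $\zeta=\Xi-\xi\ge0$. By (11), $\int_t^\infty Q(t,s)\zeta(s)ds=\Xi$ for every $t$. Comparing $t=1-h$ with $t=1$ gives
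$$\int_{1-h}^1Q(1-h,s)\zeta(s)\,ds=\int_1^\infty[Q(1,s)-Q(1-h,s)]\,\zeta(s)\,ds .$$
The left side is $o(h)$, since $\zeta(1)=0$. On the right, monotonicity of $p$ in $\ell$ gives
$$Q(1,s)-Q(1-h,s)\ge\int_s^\infty[p(1,r-1)-p(1-h,r-1)]H(r)\,dr .$$
Divide by $h$ and let $h\downarrow0$. Fatou's lemma and (9) force $\zeta=0$ on $(1,\infty)$. Hence $\Xi=0$.

So $\xi\le0$ for every $\mu\in\mathcal S(m)$, and (11) gives $\xi\equiv0$. Thus $a$ is constant. Since $a(t)=O(t)$, we have $a=0$, and so $U=c/t$. Therefore $\mu=c\,dx$, and (7) gives $c=1$. ∎

## 5. Pointwise convergence

For $0<\epsilon<1/4$, let $\chi:(0,1)\to[0,1]$ be continuous, symmetric about $1/2$, equal to $1$ on $[\epsilon,1-\epsilon]$, and supported in $[\epsilon/2,1-\epsilon/2]$.

**Lemma 7.** There is a constant $C_1$, with the same dependence as $C_0$, for which the following holds. Suppose that $0<\tau\le1/112$, that $C_1\epsilon^{1-\beta}<\tau$, that $b:=\int\chi m\,ds>1-\tau$, and that
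$$\Big|\int_0^1\chi m\,d\mu-1\Big|<\tau\qquad\text{for all }\mu\in\Omega .$$
Then $\limsup_{x\to\infty}|u(x)-1|\le120\tau$.

*Proof.* Put
$$T(w)=\int_0^1\chi(s)m(s)\,u(sw)\,u((1-s)w)\,ds,\qquad S(x)=\sup_{[x/2,2x]}u .$$
We first show that, with infimum and supremum over $w\in[x,x+\sqrt x]$,
$$(1-o(1))\inf T\le u(x)\le(1+o(1))\sup T+(C_1\epsilon^{1-\beta}+o(1))S(x)+o(1).\tag{12}$$

By Step 6, the part of (6) with $w>x+\sqrt x$ is $o(1)$. In the rest, insert $1=\chi(y/w)+(1-\chi(y/w))$.

For the first term, the condition $y<x$ is automatic when $x$ is large. Put $y=sw$, so that $k\,dy\,dz=m(s)\,ds\,dw$, and symmetrize in $s$. The result is the integral of $T(w)$ against a weight of total mass $1+o(1)$.

In the second term $v\le2\epsilon x$, and the larger variable lies in $[x/2,2x]$. For fixed $v$, the integral of $(2y/w)\delta e^{-\delta(w-x)}$ over the larger variable is at most $\min(2,Cv)$. So this term is at most
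$$S(x)\,x^{\beta-1}\Big(O(1)+9\|m\|_\beta\int_1^{2\epsilon x}v^{-\beta}u(v)\,dv\Big).$$
By (4) and Lemmas 4 and 5, $\limsup R^{-1}\int_1^Ru\le C_0$. Integration by parts now gives (12).

Let $A(w)=\int\chi m\,u(sw)\,ds$. By hypothesis, $|A(w)-1|<\tau$ for large $w$. For any constant $\eta$,
$$T(w)=2\eta A(w)-\eta^2b+\int\chi m\,[u(sw)-\eta]\,[u((1-s)w)-\eta]\,ds.\tag{13}$$

*Lower bound.* By (12) and (13), there is $x_0$ such that, for $x\ge x_0$ and $0<\eta\le1$,
$$u\ge\eta\text{ on }[\epsilon x/2,(1-\epsilon/4)x]\quad\Longrightarrow\quad u(x)\ge\eta(2-3\tau-\eta).$$
Enlarge $x_0$ so that $u$ has a positive lower bound $\eta\le1-3\tau$ on $[\epsilon x_0/2,x_0]$. The implication propagates this bound to all larger $x$. So $l=\liminf u$ is positive. If $l<1-3\tau$, the implication gives $l\ge l(2-3\tau-l)>l$. Hence $l\ge1-3\tau$.

*Upper bound.* Take $\eta=1-4\tau$. For large $w$ both brackets in (13) are nonnegative, and $A-\eta b\le6\tau$. Bounding the bracket with the larger argument by $S(x)$ gives $T\le1+3\tau+12\tau S(x)$. By (12),
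$$u(x)\le1+4\tau+14\tau S(x)\qquad\text{for large }x.$$
Let $V(R)=\sup_{x\ge R}Ru(x)/x$. By Theorem 1, $V$ is locally bounded for large $R$. We obtain $V(R)\le1+4\tau+56\tau V(R/2)$. Therefore
$$\limsup u\le\limsup V\le\frac{1+4\tau}{1-56\tau}\le1+120\tau .\qquad∎$$

**Proof of Theorem 2.** On $L^\infty(0,\infty)$, define $P_m\phi(x)=\int_0^1m(s)\phi(sx)\,ds$. In the variable $\log x$, the operator $P_{m_0}$ is convolution with $b_0(t)=e^{-t}m_0(e^{-t})1_{t>0}$.

This probability density is strictly decreasing on $(0,\infty)$, because a nonconstant Bernstein function is strictly increasing. Hence $\int b_0(t)\sin\omega t\,dt>0$ for $\omega>0$. Together with $\hat b_0(0)=1$, this shows that $1-2\hat b_0$ has no real zero. By Wiener's lemma, $1-2P_{m_0}$ has a bounded inverse on $L^\infty$. Let $\Gamma$ be its norm.

Fix $\tau\le1/112$ with $120\tau\Gamma<1/2$. The constants $C_0,C_1$ are uniform for $m$ near $m_0$. Choose $\epsilon$ so that $C_1\epsilon^{1-\beta}<\tau$ and $\int\chi m_0>1-\tau/2$. By Lemmas 4 and 5 and Proposition 6, the hypotheses of Lemma 7 hold once $\varepsilon_0$ is small enough.

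Every $\mu\in\Omega$ then has a density $1+\phi$ with $\|\phi\|_\infty\le120\tau$. Equation (7) becomes
$$(1-2P_m)\phi(x)=\int_0^1m(s)\,\phi(sx)\,\phi((1-s)x)\,ds .$$
Since $\|P_m-P_{m_0}\|\le C_\beta\varepsilon_0$, we get
$$\|\phi\|_\infty\le\Gamma(120\tau+2C_\beta\varepsilon_0)\|\phi\|_\infty .$$
For small $\varepsilon_0$ this forces $\phi=0$. So $\Omega=\{dx\}$. Lemma 7 now applies with arbitrarily small $\tau$, and $u\to1$. ∎

**Proof of the Corollary.** Put $\lambda_0=\gamma\kappa+2\sigma$ and $\beta_0=\gamma\kappa+\sigma$. Condition (H) holds with any positive $\beta\in[\beta_0,1)$. The density $m$ does not depend on $\theta$, and up to a constant factor
$$B(r)=(1+r^\gamma)^\kappa\, r^{1-\beta_0}(1+r)^{\lambda_0-1}.$$
This extends holomorphically to $\mathbb C\setminus(-\infty,0]$. Its argument is a bounded harmonic function in the upper half-plane and vanishes on $(0,\infty)$.

On $(-1,0)$ we have $\arg(1+r^\gamma)\in[0,\gamma\pi/2]$, so $\arg B\in[(1-\beta_0)\pi,(1-\lambda_0/2)\pi]$. On $(-\infty,-1)$ we have $\arg(1+r^\gamma)\in[\gamma\pi/2,\gamma\pi]$, so $\arg B\in[\lambda_0\pi/2,\beta_0\pi]$.

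Hence $\operatorname{Im}B\ge0$ in the upper half-plane. A positive function on $(0,\infty)$ with such an extension is a Bernstein function [10, Theorem 6.2]. ∎

## 6. Proof of Theorem 3

Suppose $\limsup u=a<1$. Then each $\mu\in\Omega$ has density at most $a$. By (7) the density is at most $a^2$, then $a^4$, and so on. This contradicts Lemma 4, so $\limsup u\ge1$.

For the other inequality we show that $u$ concentrates in narrow peaks, each at about twice the position of the previous one. In this section constants are independent of $n$, and $o(1)$ refers to $n\to\infty$. *Negligible* means $O(n^{-j})$ for every $j$. Put
$$h=n^{-3/4},\qquad\rho=n^{-3/5},\qquad\vartheta=n^{-7/5}.$$
Then $h^2\ll\vartheta\ll\rho^2\ll1/n$ and $nh\to\infty$.

**Step 1: normalization.** Since $-n>\lambda=-2n$, the moment $\int x^{-n}f$ is finite. The scaling $f\mapsto a^{1+\lambda}f(a\,\cdot)$ preserves (1) and replaces $u$ by $u(a\,\cdot)$. We use it to make $g=x^{-n}f/n$ a probability density.

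If $Y,Z$ are independent with density $g$, then (1) reads
$$g(x)=nx^{-n-2}\,\mathbb E[Y;\,Y<x<Y+Z]\le nx^{-n-1}\,\mathbb P(Y+Z>x).\tag{14}$$
For $j=0,1$, integrating the equality against $x^{-jn}$ gives
$$\mathbb EY^{-jn}\ge\tfrac16\,\mathbb E[Y^{-(j+1)n};Y\le Z]\ge\tfrac1{12}\,\mathbb EY^{-(j+1)n}.$$
So $\mathbb EY^{-2n}\le144$. Also $\mathbb P(Y>x)\le x^{-n}$. Together these give $\mathbb P(|Y-1|\le4/n)\ge1/2$.

For $p>0$ define
$$\pi_p(dx)=\frac n{2p}\,4^{-n-1}x^{-n-1}e^{px}g(x)\,dx,\qquad G=\frac{4yz}{w^2}=1-\frac{(y-z)^2}{w^2}.$$
Equation (14) becomes, for $\psi\ge0$,
$$\int\psi\,d\pi_p=\iint G^{n+1}\frac{2y}w\int_y^w\psi(x)\Big(\frac wx\Big)^{2n+3}pe^{-p(w-x)}dx\ \pi_p(dy)\pi_p(dz).\tag{15}$$

**Step 2: the mass of a peak.** Uniformly for $n\le p\le\delta$ and $r\ge1$,
$$\pi_p([r(1-\rho),r(1+\rho)])\le1+o(1).\tag{16}$$
To see this, let $J_j=[2^j(r(1-\rho)-h)+h,\ 2^jr(1+\rho)]$. For $y,z\in J_j$ we have $|y-z|\le2\rho w$ and $(w-h,w)\subset J_{j+1}\cap(y,w)$. So (15) gives $\pi_p(J_{j+1})\ge(1-o(1))\pi_p(J_j)^2$, uniformly in $j$. Conclude as in Step 3 of Section 2.

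**Step 3: the decay rate.** We claim that
$$1.15\,n\le\delta\le n\log4+C.\tag{17}$$
If $p=n\log4+D$ with $D$ fixed, Step 1 gives $\pi_p([1-4/n,1+4/n])\ge ce^D$ for large $n$. For a large constant $D$ this is incompatible with (16), so $p>\delta$.

For the lower bound, let $L(q)=\mathbb Ee^{qY}$. By Theorem 1, $L(q)\to\infty$ as $q\uparrow\delta$. By (14),
$$g(x)\le nx^{-n-1}\min(1,L(q)^2e^{-qx}).$$
For $0\le q\le n\log2$, log-convexity gives $e^{qx}x^{-n}\le e^q$ on $[1,2]$. Splitting the integral for $L$ at $1$ and $2$, we get
$$L\le2ne^q+2^{-n}L^2 .$$
Let $q_1=n\log2-\log(16n)$. For $q\le q_1$ with $q<\delta$, the quantity $X=2^{-n}L$ satisfies $X\le1/8+X^2$. It starts below $1/2$ and cannot equal $1/2$. Hence $\delta>q_1$ and $L(q_1)\le2^n$.

Next, Jensen's inequality and (14) give
$$L\,(L'/L)^{n+2}\le\mathbb E[Y^{n+2}e^{qY}]\le(n/q)L'L .$$
So on $[q_1,\delta)$ we have $-(L^{-1/(n+1)})'\le(1+o(1))/n$. The function $L^{-1/(n+1)}$ falls from at least $1/2$ to $0$ on this interval. Thus $\delta\ge(\log2+1/2-o(1))n$, which proves (17).

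From now on write $\pi=\pi_\delta$. By (17), on $(0,2]$ we have $\pi(dx)\le C4^{n(x-1)}x^{-n-1}g\,dx$. For $r\le1$, the bound on $\mathbb EY^{-2n}$ gives $\pi((0,r])\le Cr^{n-1}$. On $[1,2]$ the density of $\pi$ is at most
$$Cn(2^{x-1}/x)^{2n}\le Cn\,e^{-cn\min(x-1,\,2-x)}.$$
Consequently,
$$\pi\{x\le2:\operatorname{dist}(x,\{1,2\})>h\}\ \text{ is negligible.}\tag{18}$$
These bounds and (16) also give $\pi((0,2])\le C$ and $\pi([R,2R])\le Cn$ for every $R>0$.

**Step 4: only nearly equal sizes merge.** For $x\ge2$, (17) gives
$$(w/x)^{2n+3}\delta e^{-\delta(w-x)}\le\delta e^{-(\delta-(2n+3)/x)(w-x)}\le2n\,e^{-0.1n(w-x)}.\tag{19}$$
Call a triple $(x,y,z)$ in (15) *good* if $|y-z|\le n^{-1/3}w$ and $w-x\le h$. For good triples with $x\ge2$, both $y$ and $z$ equal $(1+o(1))x/2$.

The bad triples with $x\in[R,4R]$ have negligible total weight, uniformly in $R\ge2$. Indeed, for fixed $y,z$, the integral over such $x$ of $G^n$ times the right side of (19) is at most
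$$C\exp\big(-0.05n^{1/4}-0.05n(w-4R)_+\big).$$
The remaining factor $G\le4v/w$ satisfies $\iint_{R'\le w\le2R'}G\,d\pi\,d\pi\le Cn^2$ for every $R'$. Summing over $R'=2^jR$ proves the claim.

For fixed $y,z$, the total weight of good $x\ge2$ is at most $C$, by (19). The total weight of good $x\ge1000$ is at most $1.01$, by the middle expression in (19).

**Step 5: the first peaks.** For each fixed $R\ge2$ there is $C_R$ such that
$$\pi\{x\le R:\operatorname{dist}(x,\{1,2,4,8,\dots\})>C_Rh\}\ \text{ is negligible.}\tag{20}$$
For $R=2$ this is (18). Assume it for $R$, and consider good triples with $x\in[R,1.5R]$. They have $y,z\le R$. Up to negligible weight, both $y$ and $z$ lie within $C_Rh$ of powers of $2$. It is the same power, since $y/z=1+o(1)$. So $x$ lies within $(2C_R+1)h$ of the next power. This proves (20) for $1.5R$.

**Step 6: the peaks persist.** Let $\mathcal P(r)$ be the pair of inequalities
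$$\int_{0.9r}^{1.1r}(x/r-1)^2\,d\pi\le\vartheta,\qquad\pi([0.53r,0.95r])\le400\vartheta .$$
By (20), (16) and $h^2=o(\vartheta)$, the statement $\mathcal P(2^{11})$ holds for large $n$. We show that for large $n$, uniformly in $r\ge2^{11}$, $\mathcal P(r)$ implies $\mathcal P(r')$ for some $r'=(2+o(1))r$.

*Choice of $r'$.* Let $\nu$ be the restriction of $\pi$ to $[0.9r,1.1r]$, and let $N$ be its mass. By (16) and Chebyshev's inequality,
$$N\le1+o(1)+\vartheta/\rho^2=1+o(1).$$
We choose $r'$ so that
$$\iint(w/r'-1)^2\,d\nu\,d\nu\le(1/2+o(1))\vartheta.\tag{21}$$
If $N\le1/2$, take $r'=2r$. By convexity the left side is at most $N\vartheta$.

If $N>1/2$, take $r'=2\bar x$, where $\bar x$ is the mean of $\nu/N$. Then $|\bar x/r-1|\le\sqrt{2\vartheta}$, and the left side of (21) equals
$$\frac N2\int(x/\bar x-1)^2d\nu\le\frac N2(r/\bar x)^2\vartheta .$$

*The second inequality.* By $\mathcal P(r)$, $\pi([0.53r,0.99r])=O(\vartheta)$. Step 4 then gives
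$$\pi([1.07r,1.97r])=O(\vartheta^2).\tag{22}$$
Also $\pi([1.059r,1.07r])\le\vartheta/0.059^2<300\vartheta$. Since $[0.53r',0.95r']\subset[1.059r,1.97r]$, the second inequality of $\mathcal P(r')$ follows.

*The first inequality.* Consider a good triple with $x\in[0.9r',1.1r']$. Either $y$ and $z$ both lie in $[0.9r,1.1r]$, or both lie in $[0.89r,0.91r]\cup[1.09r,1.11r]$. The latter set has mass $O(\vartheta)$, by $\mathcal P(r)$ and (22), so such triples contribute $O(\vartheta^2)$.

For the other triples use $|x/r'-1|\le|w/r'-1|+h$. Step 4, (21) and Minkowski's inequality give
$$\int_{0.9r'}^{1.1r'}(x/r'-1)^2d\pi\le1.01\Big(\sqrt{(1/2+o(1))\vartheta}+Nh\Big)^2+O(\vartheta^2)\le\vartheta .$$
This proves $\mathcal P(r')$.

**Conclusion.** For each fixed large $n$, $\mathcal P(r_j)$ holds along a sequence $r_j\to\infty$. Here $I=\int_0^1(s(1-s))^nds\le4^{-n}$, so
$$\pi(dx)=\frac{4^{-n-1}}I\,u(x)\frac{dx}x\ge\frac{u(x)}4\,\frac{dx}x .$$
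Hence $\int_{0.53r_j}^{0.95r_j}u\,dx/x\le1600\,n^{-7/5}$ for every $j$. For large $n$ this gives $\liminf u\le1/n$. ∎
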